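\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\apTan}{apTan}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the characterizations of $k$-rectifiability]{A short proof of the characterizations of $k$-rectifiability in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idu, Magnani and Maiale characterized the $k$-rectifiable subsets of a homogeneous group by blow-ups, tangent measures and approximate tangent groups. We give a short, elementary proof of their theorem. The main implication, from approximate tangent groups to rectifiability, comes from one selection of maximal dyadic cubes in $\R^k$.
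\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A subset of a metric space is $k$-rectifiable when countably many Lipschitz images of subsets of $\R^k$ cover $\cH^k$-almost all of it. In Euclidean space, a set of finite measure has this property exactly when it has approximate tangent planes almost everywhere, see \cite[Theorem~15.19]{Mat95}. No lower density bound is assumed in this criterion, and this is the main difficulty in its proof.

Mattila, Serapioni and Serra Cassano extended the criterion to Heisenberg groups, where planes are replaced by horizontal subgroups, \cite{MSSC10}. Their proof first shows that approximate tangent groups force positive lower density. Idu, Magnani and Maiale then treated all homogeneous groups, \cite{IMM21}, by adapting Federer's density estimate for purely unrectifiable sets, \cite[3.3.6]{Fed69}, \cite[Lemma~15.14]{Mat95}. Versions of that estimate also underlie the later results of Mattila in parabolic space, \cite{Mat22}, and of Idu in low codimension, \cite{Idu26a,Idu26b}. For measures of positive lower density in Carnot groups, more general tangents were studied by Antonelli and Merlo, \cite{AM22}.

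Our purpose is to give a simpler proof of \cite[Theorem~1.1]{IMM21}, which reads as follows. The notation is explained in Sections~\ref{basic} and~\ref{technical}.

\begin{The}\label{t:main}
Let $\G$ be a homogeneous group, let $\upsilon$ be the largest dimension of its horizontal subgroups, and fix an integer $1\le k\le\upsilon$. For a Borel set $E\subset\G$ with $\cH^k\res E$ locally finite, the following are equivalent.
\begin{enumerate}[label=(\roman*), itemsep=.4em]
\item $E$ is $k$-rectifiable.
\item For $\cH^k$-a.e.\ $p\in E$ there is $\T_p\in\cH(\G,k)$ with
\[
r^{-k}(T_{p,r})_\#(\cH^k\res E)\rightharpoonup\cH^k\res\T_p\quad\text{as }r\to0^+.
\]
\item For $\cH^k$-a.e.\ $p\in E$ there is $\T_p\in\cH(\G,k)$ with
\[
\Tan(\cH^k\res E,p)=\{\lambda\,\cH^k\res\T_p:0<\lambda<\infty\}.
\]
\item For $\cH^k$-a.e.\ $p\in E$ there is $\T_p\in\cH(\G,k)$ with $\apTan^k_\G(E,p)=\{\T_p\}$.
\end{enumerate}
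\end{The}

The central implication is (iv)$\implies$(i). In Federer's scheme, one passes to the purely unrectifiable part of $E$ and shows that almost every point sees other points in a vertical cone. One then chooses a nearly farthest such point, covers a tube by two cones, and applies Vitali's lemma. The resulting bound is compared with the density theorem for Hausdorff measures. In \cite{IMM21} this is prepared by semidirect factorizations of $\G$, a distance on the horizontal Grassmannian, and projection estimates that are uniform on it.

We keep one idea from this scheme, the covering of a tube by two cones, and replace the other steps by a stopping rule of Calder\'on--Zygmund type. Project a piece of $E$ to $\R^k$, and select the maximal dyadic cubes $Q$ such that the part lying over $3Q$ has diameter much larger than the side of $Q$. That part is covered by two cones, which are short because $Q$ is maximal, so it has little mass. Away from the selected cubes, the projection has a Lipschitz inverse. This is Lemma~\ref{l:dyadic}. Rectifiability follows by summing over a cover given by the definition of $\cH^k$. The argument needs no purely unrectifiable sets, no Vitali lemma, no density theorem and no measurability. It works in any metric space, and in $\G$ it suffices to project onto $k$ coordinates of the first layer.

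The other implications also need less than in \cite{IMM21}. For (iii)$\implies$(iv), the usual weak compactness argument replaces both Mattila's theorem on unique tangent measures, \cite{Mat05}, and the uniqueness argument of \cite[Proposition~3.9]{MSSC10}. For (i)$\implies$(ii), we do not invoke the differentiability theorem, the linearization lemma or the area formula of Magnani and Rajala, \cite{MR14}. What we need is derived from the Euclidean Rademacher theorem in Lemmas~\ref{l:diff} and~\ref{l:param}, by methods whose sources are indicated there.

Section~\ref{basic} fixes the notation for homogeneous groups. Section~\ref{technical} defines the tangent objects and parametrizes rectifiable sets. Section~\ref{dyadic}, which can be read on its own, contains the dyadic argument. Theorem~\ref{t:main} is proved in Section~\ref{main}.

\section{Basic notions on homogeneous groups}\label{basic}

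\subsection{Group operation, distance and measure}
We use exponential coordinates. A \emph{homogeneous group} is then a finite dimensional real Lie algebra $\G=H^1\oplus\cdots\oplus H^\iota$, with $[H^i,H^j]\subset H^{i+j}$ and $H^j=\{0\}$ for $j>\iota$, endowed with the Baker--Campbell--Hausdorff product. This product is polynomial, its identity is $0$, and $t\mapsto tq$ is a one-parameter subgroup for every $q\in\G$. The dilation $\delta_r$ is the linear automorphism that multiplies $H^j$ by $r^j$.

We fix a Euclidean norm $|\cdot|$ on $\G$ and a \emph{homogeneous distance} $d$, that is, a left invariant distance with $d(\delta_rp,\delta_rq)=r\,d(p,q)$. Such a distance induces the Euclidean topology and its closed balls are compact, see \cite[Section~2]{LDR19}. We write $\|q\|=d(q,0)$, and $B(p,r)$ is the open ball.

By homogeneity and compactness of $\{\|q\|=1\}$, the components $q_j\in H^j$ of $q$ satisfy
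\begin{equation}\label{eq:layers}
|q_j|\le C\|q\|^j.
\end{equation}
Let $Pq=q_1$. Since brackets have no component in $H^1$, we have
\begin{equation}\label{eq:P}
P(pq)=Pp+Pq,\qquad\text{hence}\qquad|Pp-Pq|\le C\,d(p,q).
\end{equation}

In any metric space, the Hausdorff measure is
\[
\cH^k(A)=\sup_{\delta>0}\ \inf\Big\{\sum_i2^{-k}(\diam S_i)^k:A\subset\bigcup_iS_i,\ \diam S_i\le\delta\Big\}.
\]
It is a Borel regular outer measure, so it is continuous along increasing sequences of arbitrary sets, \cite[2.1.5]{Fed69}. A $\Lambda$-Lipschitz map increases it by a factor of at most $\Lambda^k$. On a $k$-dimensional normed space it is a positive multiple of Lebesgue measure.

\subsection{Horizontal subgroups}
A \emph{homogeneous subgroup} is a subgroup of $\G$ that is also a dilation invariant linear subspace. It is \emph{horizontal} if it lies in $H^1$, and $\cH(\G,k)$ denotes the set of $k$-dimensional horizontal subgroups. By \eqref{eq:P}, the product on $\T\in\cH(\G,k)$ is vector addition. Therefore $(\T,d)$ is a $k$-dimensional normed space, with norm $\|\cdot\|$.

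\section{Technical preliminaries}\label{technical}

\subsection{Tangent measures}
Weak convergence $\nu_i\rightharpoonup\nu$ of Radon measures is understood in duality with $C_c(\G)$. It implies $\limsup_i\nu_i(K)\le\nu(K)$ for compact $K$, and $\liminf_i\nu_i(U)\ge\nu(U)$ for open $U$. A sequence of Radon measures that is bounded on each compact set has a weakly convergent subsequence. For these facts see \cite[Section~1.4]{AFP00}.

\begin{Def}
Put $T_{p,r}(q)=\delta_{1/r}(p^{-1}q)$. For a Radon measure $\mu$, the set $\Tan(\mu,p)$ consists of the nonzero Radon measures that are weak limits of $c_i(T_{p,r_i})_\#\mu$, for some $c_i>0$ and $r_i\to0^+$.
\end{Def}

\subsection{Densities and approximate tangent groups}
The upper density of $A\subset\G$ at $p$ is
\[
\Theta^{*k}(A,p)=\limsup_{r\to0^+}r^{-k}\cH^k(A\cap B(p,r)).
\]
If $A$ is Borel and $\cH^k\res A$ is locally finite, then \cite[2.10.19]{Fed69} gives
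\begin{align}
0<\Theta^{*k}(A,p)<\infty&\quad\text{for $\cH^k$-a.e.\ }p\in A,\label{eq:densin}\\
\Theta^{*k}(A,p)=0&\quad\text{for $\cH^k$-a.e.\ }p\notin A.\label{eq:densout}
\end{align}

\begin{Def}
For a homogeneous subgroup $\V$ and $0<s<1$, let
\[
X(p,\V,s)=\{q\in\G:d(p^{-1}q,\V)<s\,d(p,q)\}.
\]
Suppose that $\V$ has linear dimension and Hausdorff dimension $k$. It is a \emph{$(k,\G)$-approximate tangent group} to $E$ at $p$ if $\Theta^{*k}(E,p)>0$ and
\begin{equation}\label{eq:aptan}
\lim_{r\to0^+}r^{-k}\cH^k\big(E\cap B(p,r)\sm X(p,\V,s)\big)=0\quad\text{for all }s\in(0,1).
\end{equation}
These groups form the set $\apTan^k_\G(E,p)$.
\end{Def}

\subsection{Rectifiability and differentiability}

\begin{Def}
A subset $E$ of a metric space is \emph{$k$-rectifiable} if $\cH^k(E\sm\bigcup_if_i(A_i))=0$ for countably many Lipschitz maps $f_i$ defined on sets $A_i\subset\R^k$.
\end{Def}

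Since $\G$ is complete, for $E\subset\G$ the sets $A_i$ can be taken closed. The next two lemmas are used only for (i)$\implies$(ii). The first yields the case of Euclidean domains in the differentiability theorems of \cite{Pan89,MR14}. The principle that the first layer governs differentiability appears in \cite{Mag13}, and a related compactness argument for curves is in \cite[Section~10.3]{LD24}.

\begin{Lem}\label{l:diff}
Let $A\subset\R^k$ be closed, let $f:A\to\G$ be $\Lambda$-Lipschitz, and let $x$ be a Lebesgue density point of $A$. Suppose that $L:\R^k\to H^1$ is linear and $Pf(y)-Pf(x)=L(y-x)+o(|y-x|)$ as $y\to x$ in $A$. Then $L$ is a group homomorphism into $\G$, $\|Lv\|\le\Lambda|v|$ for all $v$, and
\begin{equation}\label{eq:diff}
d\big(f(x)^{-1}f(y),L(y-x)\big)=o(|y-x|)\quad\text{as }y\to x.
\end{equation}
\end{Lem}

\begin{proof}
For $y\in\R^k$ choose a nearest point $n(y)\in A$. As $x$ is a density point, $|n(y)-y|=o(|y-x|)$. Hence the maps $g_r(z)=T_{f(x),r}\big(f(n(x+rz))\big)$ satisfy
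\[
g_r(0)=0,\qquad d(g_r(z),g_r(w))\le\Lambda|z-w|+o(1),\qquad Pg_r(z)=Lz+o(1)
\]
as $r\to0^+$, uniformly for $z,w$ in bounded sets. By the Arzel\`a--Ascoli diagonal argument, every sequence $r_i\to0^+$ has a subsequence along which $g_r$ converges locally uniformly. The limit $g:\R^k\to\G$ is $\Lambda$-Lipschitz, with $g(0)=0$ and $Pg=L$.

Fix $z,v\in\R^k$ and put $\gamma(t)=g(z+tv)$. The increment $\gamma(t)^{-1}\gamma(t+h)$ has first component $hLv$ by \eqref{eq:P}, and its other components are $O(h^2)$ by \eqref{eq:layers}. Thus $\gamma$ is differentiable and is an integral curve of the left invariant vector field whose value at $0$ is $Lv$. So $\gamma(t)=\gamma(0)(tLv)$, and in particular
\[
g(z+v)=g(z)(Lv).
\]
Taking $z=0$ gives $g=L$, so $L$ is a $\Lambda$-Lipschitz homomorphism. Since the limit does not depend on the subsequence, $g_r\to L$ uniformly on the unit sphere. With $r=|y-x|$ and $z=(y-x)/r$, this gives \eqref{eq:diff}.
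\end{proof}

The second lemma is a form of the classical linearization of Lipschitz maps, compare \cite[3.2.2--3.2.3]{Fed69} and \cite{Kir94}.

\begin{Lem}\label{l:param}
Up to an $\cH^k$-null set, a $k$-rectifiable Borel set $E\subset\G$ is a countable union of sets $f(K)\subset E$ with the following properties. The set $K\subset\R^k$ is compact and $f:K\to\G$ is bi-Lipschitz onto its image. For each $x\in K$ there is an injective linear map $L=L_x:\R^k\to H^1$ that is a homomorphism into $\G$ and satisfies \eqref{eq:diff} and
\begin{equation}\label{eq:strict}
d(f(y),f(z))=\|L_x(z-y)\|+o(|z-y|)\quad\text{as }y,z\to x\text{ in }K.
\end{equation}
\end{Lem}

\begin{proof}
It suffices to cover $E\cap f(A)$, where $A$ is closed and $f:A\to\G$ is $\Lambda$-Lipschitz. Null subsets of $A$ have null images and may be discarded. By Rademacher's theorem for a Lipschitz extension of $Pf$, Lemma~\ref{l:diff} applies at a.e.\ $x\in A$, with $L_x$ measurable in $x$. By the theorems of Lusin and Egorov, almost all of $f^{-1}(E)$ is a countable union of compact sets $K$ on which $x\mapsto L_x$ is continuous and \eqref{eq:diff} holds uniformly in $x$. On such a set, $d(f(y),f(z))=\|L_y(z-y)\|+o(|z-y|)$ uniformly, and continuity of $y\mapsto L_y$ gives \eqref{eq:strict}.

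We claim that the compact set $K_0=\{x\in K:\ker L_x\ne\{0\}\}$ has null image. Let $0<\ep<1$ and $x\in K_0$. Let $M$ be the linear map that multiplies a unit vector $e\in\ker L_x$ by $\ep$ and fixes $e^\perp$ pointwise. Then $L_x=L_xM$ and $\ep|v|\le|Mv|$, so \eqref{eq:strict} gives
\[
d(f(y),f(z))\le(\Lambda+1)|Mz-My|\quad\text{for }y,z\in K\text{ near }x.
\]
Since $\det M=\ep$, we get $\cH^k(f(Z))\le\ep(\Lambda+1)^k\cH^k(Z)$ for all $Z\subset K_0$ contained in a neighborhood of $x$. Partitioning $K_0$ into finitely many Borel sets of this kind, we obtain the same bound for $Z=K_0$. The claim follows as $\ep\to0$.

By \eqref{eq:strict}, each point of $K\sm K_0$ has a compact neighborhood in $K\sm K_0$ on which $f$ is bi-Lipschitz. Countably many of these cover $K\sm K_0$.
\end{proof}

\section{Dyadic estimate on sets with small mass in cones}\label{dyadic}

In this section $(Y,d)$ is any metric space and $|\cdot|_\infty$ is the maximum norm of $\R^k$. We fix $0<s\le1$ and a map $\pi:Y\to\R^k$ with $|\pi(x)-\pi(y)|_\infty\le d(x,y)$. The truncated cones around the fibers of $\pi$ are
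\[
C_{\pi,s}(x,r)=\{y\in Y:d(x,y)\le r,\ |\pi(x)-\pi(y)|_\infty<s\,d(x,y)\}.
\]
No set below is required to be measurable.

\begin{Lem}\label{l:dyadic}
Let $S\subset Y$ have diameter $D<\infty$, let $\lambda>0$, and suppose that
\[
\cH^k(S\cap C_{\pi,s}(x,r))\le\lambda r^k\quad\text{for all }x\in S\text{ and }0<r\le D.
\]
Then there is $Z\subset S$ such that $\cH^k(Z)\le2\lambda(24D/s)^k$ and
\begin{equation}\label{eq:inverse}
d(x,y)\le\frac{12}{s}\,|\pi(x)-\pi(y)|_\infty\quad\text{for all }x,y\in S\sm Z.
\end{equation}
In particular, $S\sm Z$ is a Lipschitz image of a subset of $\R^k$.
\end{Lem}

\begin{proof}
For a half-open dyadic cube $Q\subset\R^k$ of side $\ell_Q$, let $3Q$ be the concentric closed cube of side $3\ell_Q$, and put $S_Q=S\cap\pi^{-1}(3Q)$. Call $Q$ \emph{tall} if
\[
\diam S_Q>6\ell_Q/s.
\]
Let $Z$ be the set of $x\in S$ such that $\pi(x)$ lies in a tall cube.

Take $x,y\in S\sm Z$, and any dyadic cube $Q\ni\pi(x)$ with $\ell_Q>|\pi(x)-\pi(y)|_\infty$. Then $x,y\in S_Q$ and $Q$ is not tall, so $d(x,y)\le6\ell_Q/s$. The infimum of these sides $\ell_Q$ is at most $2|\pi(x)-\pi(y)|_\infty$, which proves \eqref{eq:inverse}.

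It remains to estimate $\cH^k(Z)$. If $Q$ is tall, then $\ell_Q<D/6$ and $3Q$ meets $\pi(S)$. As $\pi(S)$ lies in a cube of side $D$, all tall cubes lie in one cube of side $2D$. Each of them is therefore contained in a maximal tall cube. The maximal ones are disjoint, so
\begin{equation}\label{eq:packing}
\sum_{Q\text{ maximal}}\ell_Q^k\le(2D)^k.
\end{equation}
Let $Q$ be maximal. Its parent $Q'$ is not tall and $3Q\subset3Q'$, hence
\[
r:=\diam S_Q\le\diam S_{Q'}\le12\ell_Q/s.
\]
Choose $x_1,x_2\in S_Q$ with $d(x_1,x_2)>6\ell_Q/s$. Every $y\in S_Q$ has $d(x_i,y)>3\ell_Q/s$ for some $i\in\{1,2\}$, and then $|\pi(x_i)-\pi(y)|_\infty\le3\ell_Q<s\,d(x_i,y)$. Thus
\[
S_Q\subset C_{\pi,s}(x_1,r)\cup C_{\pi,s}(x_2,r),\qquad\text{so}\qquad\cH^k(S_Q)\le2\lambda(12\ell_Q/s)^k.
\]
These sets $S_Q$ cover $Z$, and \eqref{eq:packing} gives the required bound.
\end{proof}

\begin{The}\label{t:metric}
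Let $F\subset Y$ satisfy $\cH^k(F)<\infty$ and
\[
\lim_{r\to0^+}r^{-k}\cH^k(F\cap C_{\pi,s}(x,r))=0\quad\text{for every }x\in F.
\]
Then $F$ is $k$-rectifiable.
\end{The}

\begin{proof}
Put $a=2^k\cH^k(F)+1$ and, for integers $j,m\ge1$,
\[
F_{jm}=\{x\in F:\cH^k(F\cap C_{\pi,s}(x,r))\le r^k/j\ \text{ for all }0<r\le1/m\}.
\]
By the definition of $\cH^k$, we can write $F_{jm}=\bigcup_iS_{ijm}$ with $\diam S_{ijm}\le1/m$ and $\sum_i(\diam S_{ijm})^k\le a$. Apply Lemma~\ref{l:dyadic} to each $S_{ijm}$, with $\lambda=1/j$. Let $\Gamma$ be the union, over all $i,j,m$, of the resulting Lipschitz images. Then
\[
\cH^k(F_{jm}\sm\Gamma)\le2(24/s)^ka/j.
\]
The sets $F_{jm}$ increase to $F$ as $m\to\infty$, so $\cH^k(F\sm\Gamma)$ obeys the same bound. Letting $j\to\infty$ gives $\cH^k(F\sm\Gamma)=0$.
\end{proof}

\section{Proof of the main result}\label{main}

We now prove Theorem~\ref{t:main}. Since $T_{p,r}$ divides distances by $r$, we have
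\[
\mu_{p,r}:=r^{-k}(T_{p,r})_\#(\cH^k\res E)=\cH^k\res T_{p,r}(E).
\]

\begin{proof}[Proof of \textup{(i)}$\implies$\textup{(ii)}]
Let $f(K)$ be one of the sets of Lemma~\ref{l:param}. By Lebesgue's density theorem and \eqref{eq:densout}, it suffices to consider $p=f(x)$, where $x$ is a density point of $K$ and $\Theta^{*k}(E\sm f(K),p)=0$. Put $L=L_x$ and $\T=L(\R^k)\in\cH(\G,k)$. We parametrize $T_{p,r}(f(K))$ over $D_r=L((K-x)/r)\subset\T$ by
\[
\Phi_r(Lz)=T_{p,r}(f(x+rz)).
\]

Let $0\le\ph\in C_c(\G)$. Since $f$ is bi-Lipschitz, $\|\Phi_r(v)\|\ge c\|v\|$ with $c>0$ independent of $r$. Hence there is a ball $B=B(0,R)$ outside which $\ph$ and all the functions $\ph\circ\Phi_r$ vanish. As $r\to0^+$,
\begin{enumerate}[label=(\alph*)]
\item the Lipschitz constants of $\Phi_r|_{D_r\cap B}$ and of its inverse tend to $1$, by \eqref{eq:strict} and the injectivity of $L$;
\item $\sup_{v\in D_r\cap B}d(\Phi_r(v),v)\to0$, by \eqref{eq:diff};
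\item $\cH^k(\T\cap B\sm D_r)\to0$, because $x$ is a density point of $K$.
\end{enumerate}
By the choice of $p$, the set $E\sm f(K)$ contributes $o(1)$ to $\int\ph\,d\mu_{p,r}$. So (a) gives
\[
\int\ph\,d\mu_{p,r}=(1+o(1))\int_{D_r\cap B}\ph\circ\Phi_r\,d\cH^k+o(1),
\]
and by (b) and (c) the right hand side tends to $\int_\T\ph\,d\cH^k$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\implies$\textup{(iii)}]
Suppose that $\mu_{p,r}\rightharpoonup\cH^k\res\T_p$. Then every positive multiple of $\cH^k\res\T_p$ is a tangent measure. Conversely, a tangent measure $\nu$ is a weak limit of measures $b_i\mu_{p,r_i}$, with $b_i>0$ and $r_i\to0^+$. Testing with $\ph\in C_c(\G)$ such that $\int_{\T_p}\ph\,d\cH^k=1$, we see that $b_i\to\lambda:=\int\ph\,d\nu$. Thus $\nu=\lambda\cH^k\res\T_p$, and $\lambda>0$ because $\nu\ne0$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}$\implies$\textup{(iv)}]
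By \eqref{eq:densin}, we may fix $p$ at which (iii) holds and $0<\Theta^{*k}(E,p)<\infty$. The measures $\mu_{p,r}$ then stay bounded on each compact set as $r\to0^+$. So every sequence $r_i\to0^+$ has a subsequence along which they converge weakly. The limit is zero or a tangent measure, hence it equals $\lambda\cH^k\res\T_p$ with $\lambda\ge0$.

The compact set $N_s=\{\|q\|\le1\}\sm X(0,\T_p,s)$ meets $\T_p$ only at $0$, so it is null for all these limits. Therefore $\mu_{p,r}(N_s)\to0$ for every $s\in(0,1)$. This gives \eqref{eq:aptan}, and $\T_p\in\apTan^k_\G(E,p)$.

For uniqueness, let $\V\in\apTan^k_\G(E,p)$. By \eqref{eq:aptan}, the open set
\[
U_s=\{q\in B(0,1):d(q,\V)>s\|q\|\}
\]
is null for all the limits. Since $\Theta^{*k}(E,p)>0$, one limit has $\lambda>0$, and its support is $\T_p$. Thus $U_s\cap\T_p=\emptyset$ for all $s\in(0,1)$. It follows that $\T_p\subset\V$, and equality holds because both have dimension $k$.
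\end{proof}

\begin{proof}[Proof of \textup{(iv)}$\implies$\textup{(i)}]
Fix a basis of $H^1$. Each choice of $k$ coordinates of $Pq$ defines a linear map $\pi:\G\to\R^k$. By \eqref{eq:P}, these finitely many maps are homomorphisms, and after multiplication by a constant they satisfy $|\pi(p)-\pi(q)|_\infty\le d(p,q)$.

Let $p$ be a point at which (iv) holds. One of the maps $\pi$ is injective on the $k$-dimensional space $\T_p\subset H^1$. So there is a rational $s\in(0,1/3]$ with $|\pi(v)|_\infty\ge3s\|v\|$ for all $v\in\T_p$. Take $q\in X(p,\T_p,s)$, put $w=p^{-1}q$, and choose $v\in\T_p$ with $d(w,v)<s\|w\|$. Then $\|v\|\ge\frac23\|w\|$, hence
\[
|\pi(q)-\pi(p)|_\infty=|\pi(w)|_\infty\ge3s\|v\|-s\|w\|\ge s\,d(p,q).
\]
This shows that $C_{\pi,s}(p,r)\subset B(p,2r)\sm X(p,\T_p,s)$, and \eqref{eq:aptan} yields
\begin{equation}\label{eq:small}
\lim_{r\to0^+}r^{-k}\cH^k(E\cap C_{\pi,s}(p,r))=0.
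\end{equation}
Consequently, $\cH^k$-almost all of $E$ is covered by the countably many sets
\[
F_{\pi,s,n}=\{p\in E\cap B(0,n):\eqref{eq:small}\text{ holds}\},
\]
with $\pi$ and $s$ as above and $n\ge1$ an integer. Each has finite measure and is $k$-rectifiable by Theorem~\ref{t:metric}. Hence $E$ is $k$-rectifiable.
\end{proof}

\end{document}
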